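# Avalanches of All Sizes in Laplacian Growth with Quenched Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quenched dielectric breakdown model (QDBM) is believed to grow smoothly, because old bonds are screened too strongly for scale invariant avalanches to form. We prove instead that it grows by connected avalanches of all sizes, for every strength of the field and of the disorder. Along every long branch, a fraction at least $c/(s^2\log s)$ of the bonds start an avalanche of size $s$ or more, with $c$ independent of the system size. We also prove the Gaussian screening law, previously derived only approximately, and determine its coefficient. This vanishes as $L^{-2}$ on a cylinder of circumference $L$, so the law is a finite size effect. Finally, whenever the exponents exist, the fractal dimension is twice the exponent of the largest field.

---

Models of fractal growth differ in the origin of their randomness. In diffusion limited aggregation (DLA) [1] and the dielectric breakdown model (DBM) [2] it is renewed at every step, and a Laplacian field biases the choice. In invasion percolation (IP) [3] it is frozen into the medium, and the weakest bond always breaks. Successive events are scattered over the interface in DLA, while in IP they form *avalanches*, long runs that descend from a single bond. The quenched dielectric breakdown model (QDBM) [4] has both a field and frozen disorder, and one may ask which behaviour it inherits.

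The accepted answer is due to Cafiero, Gabrielli, Marsili, Pietronero and Torosantucci [5]. They measured fractal dimensions $D$ between 1.02 and 1.35, and showed that the disorder exponent $a$ and the field exponent $\eta$ enter only through $a\eta$. From an approximate mapping onto a stochastic process, and an assumed exponential decay of the field, they obtained for a bond of age $\tau$ the growth probability

$$\mu_\tau\propto e^{-c\,a\eta\,\tau(\tau+1)},\tag{1}$$

with $c$ undetermined. They used this screening to explain the small dimension. Finding also no critical threshold, they concluded that the growth is smooth, without scale invariant avalanches. The same conclusion was later drawn for a related fracture model [6]. There are rigorous results for the DBM [7] and for the avalanches of IP [8], but we know of none for the QDBM.

In this letter we treat the QDBM without approximations. We show that it does grow by avalanches, we prove Eq. (1) with its coefficient, and we derive a scaling relation for $D$. We do not compute the value of $D$.

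We work on the square lattice in two geometries. In the plane the seed is the origin. On a cylinder of circumference $L\ge4$, with sites $(u,z)$, the seed is the half cylinder $z\le0$. Let $A_t$ be the cluster after $t$ steps. The potential $h_t$ vanishes on $A_t$, is harmonic elsewhere, and carries *unit total current* from an electrode at infinity. Thus $h_t=\frac1{2\pi}\log|\mathbf r|+O(1)$ in the plane, and $h_t=z/L+O(1)$ as $z\to+\infty$ on the cylinder.

A perimeter bond $i$ joins the cluster to an empty site, and its field $E_i(t)$ is the value of $h_t$ at that site. These fields sum to one, and $M_t$ denotes the largest. The bonds carry independent thresholds $x_i$ with density $ax^{a-1}$ on $[0,1]$. Step $t=0,1,\dots$ breaks the perimeter bond $i_t$ with the smallest $x_i/E_i(t)^\eta$ and adds its empty end to the cluster.

Put $\beta=a\eta\in(0,\infty)$ and $\xi_i=-a\log x_i$. The $\xi_i$ are independent exponential variables of mean one, and the rule selects the largest *load*

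$$X_i(t)=\xi_i+\beta\log E_i(t).\tag{2}$$

Ties have probability zero. We write $X_t$ for the winning load at step $t$, and $X[f]$, $E[f]$ for the load and field of a bond $f$ when it breaks. A bond is *born* in the step that puts it on the perimeter, and at most three are born per step. Its *age* is the number of steps it has since lost. A *branch* is a sequence of broken bonds, each starting at the site added by the preceding one. Unless stated otherwise, constants $c,C$ depend only on $\beta$.

We shall use three elementary inequalities, in which $\mathbf r,\mathbf r'$ are any neighbouring sites:

$$h_{t+1}\le h_t,\qquad |h_t(\mathbf r)-h_t(\mathbf r')|\le M_t\le1,\qquad X_t\ge\beta\log M_t .\tag{3}$$

The first two follow from the maximum principle for bounded harmonic functions, which holds because both lattices are recurrent. It is applied to $h_t-h_{t+1}$, and to $h_t(\mathbf r+\mathbf e)-h_t(\mathbf r)$ for a unit vector $\mathbf e$. The latter function is harmonic unless $\mathbf r$ or $\mathbf r+\mathbf e$ is in $A_t$, where its modulus is at most $M_t$. The third inequality holds because $\xi_i\ge0$.

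The first inequality, also used in [6], says that the load of a waiting bond never increases. We can therefore define forward avalanches as in IP [9]. The avalanche of the bond $i_t$ consists of the steps $t,\dots,t'-1$, where $t'$ is the first later step with $X_{t'}<X_t$. Its size is $\sigma[i_t]=t'-t$.

Every other bond on the perimeter at step $t$ has load below $X_t$ from then on, so none of them breaks during the avalanche. Hence *an avalanche is a connected tree descending from its first bond*. This is the spatial and causal connection required of an avalanche in [10]. Our main result is the following.

**Result 1.** *There is a constant $C$ such that, with $\ell_s=Cs^2\log s$, the following holds with probability at least $1-n^{-2}$. For every $s\ge2$, every branch of $A_n$ with $N\ge\ell_s\log n$ bonds satisfies*

$$\#\{f\text{ in the branch}:\ \sigma[f]\ge s\}\ \ge\ \frac{N}{Cs^2\log s}.\tag{4}$$

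*Here $n\ge2$ in the plane and $n\ge L$ on the cylinder, and $C$ does not depend on $n$ or $L$.*

The avalanches therefore have no characteristic size. Two further consequences hold in the plane, almost surely for large $n$. Let $R_n$ be the radius of $A_n$, so that $c\sqrt n\le R_n\le n$. Some branch has at least $R_n$ bonds, and so

$$\max_{t<n}\sigma[i_t]\ge c\,\frac{\sqrt{R_n}}{\log n}.\tag{5}$$

Also, every site lies within distance $\lceil\ell_s\log n\rceil$ of the seed or of a bond with $\sigma\ge s$. Counting the sites in balls of this radius gives

$$\#\{t<n:\ \sigma[i_t]\ge s\}\ge\frac{c\,n}{s^4(\log s\,\log n)^2}-1.\tag{6}$$

In DLA, by contrast, the probability that a particle attaches to its predecessor is $O(R_n^{-1/2})$ [11].

Our second result concerns screening. On the cylinder, let $\mu_L(\tau)$ be the expected fraction of the first $n$ steps that break a bond of age at least $\tau$, as $n\to\infty$. The bounds below hold for both the upper and the lower limit. Define

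$$\cosh\kappa_L=2-\cos\frac\pi L,\qquad c_L=\frac{\kappa_L}{2L}=\frac{\pi}{2L^2}\left[1+O(L^{-2})\right].\tag{7}$$

**Result 2.** *For all $\tau\ge L\ge4$,*

$$\beta c_L\tau^2-C\tau\log L\ \le\ -\log\mu_L(\tau)\ \le\ \beta c_{L-1}\tau^2+C\tau\log L.\tag{8}$$

Averaged over histories, Eq. (1) is thus correct at very large ages, with $c=\pi/(2L^2)$ up to a relative error $O(1/L)$. For $L\le\tau\le L^2$, however, Eq. (8) gives $\mu_L(\tau)\ge e^{-C\tau\log L}$. No Gaussian law holds with a coefficient independent of $L$.

The third result concerns the dimension.

**Result 3.** *In the plane, for every $\delta>0$ there is a constant $C_\delta$ such that almost surely, for large $n$,*

$$\sum_{t<n}M_t^2\ge c\log n,\qquad M_t^2\le C_\delta\frac{\log n}{n}\ \text{ for all but }\delta n\text{ steps }t<n.\tag{9}$$

*In particular, if $n=R_n^{D+o(1)}$ and $M_n=R_n^{-\alpha+o(1)}$, then*

$$D=2\alpha.\tag{10}$$

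*Moreover $\liminf_t X_t=-\infty$, so every avalanche is finite.*

For the stochastic DBM, Halsey's electrostatic relation [12] reduces to Eq. (10) in the limit $\eta\to\infty$. For the QDBM it holds at every $a\eta>0$. It should be compared with the relation $D=1+\alpha$ proposed for DLA [13], which gives a larger dimension for the same $\alpha<1$.

We now prove Result 1. If a branch had only small avalanches, it would contain a long sequence of bonds with decreasing loads in a narrow interval. We show that such sequences are very unlikely.

The basic estimate is a *density bound*. Select a step, and a bond $f$ born in that step, by any rule that uses only the thresholds of bonds born earlier. We claim that, given those thresholds, the law of $X[f]$ on the event that $f$ ever breaks has density at most one.

Since $\xi_f$ has played no role so far, it is still an independent exponential variable. Fix all other thresholds and run the process with $f$ forbidden. Let $Y_t$ be the winning load in this run. Let $\epsilon_t=\beta\log E_f(t)$, with $\epsilon_t=-\infty$ once both ends of $f$ are occupied. By Eq. (3), $\epsilon_t$ is nonincreasing.

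The true process follows this run until the first step $T$ at which $\xi_f+\epsilon_T>Y_T$. Then $f$ breaks, with $X[f]=\xi_f+\epsilon_T$. Raising $\xi_f$ can only lower $T$, and so can only raise $\epsilon_T$. The map $\xi_f\mapsto X[f]$ is therefore one to one, and it is a translation on each of countably many intervals. The density of $\xi_f$ is at most one, which proves the claim.

Fix $s$, $k$ and $\Delta$. A *chain* from a bond $f_0$ is a sequence of broken bonds $f_0,\dots,f_k$ with two properties. First, $f_{j+1}$ is born in one of the $s$ consecutive steps beginning with the breaking of $f_j$. Second,

$$X[f_0]>X[f_1]>\dots>X[f_k]\ge X[f_0]-\Delta.\tag{11}$$

Each link is specified by one of at most $3s$ labels, which gives the step and the direction of birth.

For fixed labels the density bound applies to $f_1,\dots,f_k$ in turn, since the earlier loads are known when each is born. The differences $X[f_0]-X[f_j]$ thus have joint density at most one. Eq. (11) confines them to a simplex of volume $\Delta^k/k!$. For a given lattice bond $f_0$ we obtain

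$$P(\text{there is a chain from }f_0)\le\frac{(3s\Delta)^k}{k!}.\tag{12}$$

The factor $1/k!$ plays the same role as in accessibility percolation [14]. For chains from several given bonds, each completed before the next begins, the same successive conditioning gives the product of the bounds (12).

We choose

$$K=20+3\beta,\qquad k=\lceil Bs\log s\rceil,\qquad \ell=ks,\qquad \Delta=4K\log\ell .$$

Since $\log\ell\le\log2B+3\log s$, we can fix $B=B(\beta)$ so large that $\ell\ge16$ and $k\ge3e^2s\Delta$ for all $s\ge2$. Then the bound (12) is at most $e^{-k}$, and $k\ge40\log\ell$.

Consider a branch of $A_n$ with $N$ bonds, and suppose that $m=\lfloor(N-1)/\ell\rfloor\ge\log n$. Cut it into $m$ consecutive blocks of $\ell$ bonds. Let $g_p$ be the first bond of block $p$, for $0\le p<m$, and let $g_m$ be the bond following the last block. There are at most $4n^2(8\ell^2)^m$ possible lists of lattice bonds $g_0,\dots,g_m$. We exclude two events.

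The first is that $\sum_{p\le m}\xi_{g_p}\ge20m\log\ell$ for some list. Since $\langle e^{\xi/2}\rangle=2$, its probability is at most

$$4n^2(8\ell^2)^m\,2^{m+1}\ell^{-10m}\le8n^2\ell^{-7m}.$$

The second is that, for some list, at least $m/4$ of the $g_p$ start chains, each completed before the next begins. By Eq. (12), its probability is at most

$$4n^2(8\ell^2)^m\,2^me^{-km/4}\le4n^2\ell^{-7m}.$$

Summing over $s\le n$ and $\log n\le m\le n$ gives at most $12n^{-10}\le n^{-2}$. From now on we assume that neither event occurs.

Next we show that the load falls little within most blocks. Let $f$ be a bond of block $p$, broken at step $t$. The far end of $g_{p+1}$ is within distance $\ell+1$ of $A_t$. By Eq. (3), $E[g_{p+1}]\le(\ell+1)M_t\le(\ell+1)e^{X[f]/\beta}$. Therefore

$$X[f]\ge X[g_p]-\Delta_p,\qquad \Delta_p=X[g_p]-\beta\log E[g_{p+1}]+\beta\log(\ell+1).\tag{13}$$

Taking $f=g_p$ shows that $\Delta_p\ge0$.

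The sum of the $\Delta_p$ telescopes, because $X[g]=\xi_g+\beta\log E[g]$. For the end terms, $E[g_0]\le1$. Also $X[g_m]\ge-\beta\log4n$, because the perimeter has at most $4n$ bonds. Hence

$$\sum_{p<m}\Delta_p\le\sum_{p\le m}\xi_{g_p}+\beta\log4n+m\beta\log(\ell+1)\le Km\log\ell=\frac{m\Delta}{4}.$$

At least $3m/4$ blocks thus have $\Delta_p\le\Delta$.

Suppose that such a block has no bond with $\sigma\ge s$. Put $f_0=g_p$, and let $f_{j+1}$ be the first bond of the branch after $f_j$ that is not in the avalanche of $f_j$. It lies at most $s-1$ places further along, so $f_0,\dots,f_k$ all belong to the block.

The bond $f_{j+1}$ is born during the avalanche of $f_j$ and is still on the perimeter when that avalanche ends. At that moment all loads are below $X[f_j]$, and they cannot increase afterwards. Thus $X[f_{j+1}]<X[f_j]$, and by Eq. (13) the sequence is a chain.

Fewer than $m/4$ blocks can contain a chain starting at their first bond. More than $m/2\ge N/(4\ell)$ blocks therefore contain a bond with $\sigma\ge s$. This proves Result 1, with $C$ chosen so that $\ell_s\ge8\ell$.

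We turn to Result 2. Its source is the following *memory inequality*. Suppose that a bond $g$ breaks at step $t$ and was already on the perimeter at step $t'\le t$. Then

$$X_{t'}\ge X_g(t')=X_t+\beta\log\frac{E_g(t')}{E_g(t)}.\tag{14}$$

If $g$ was strongly screened while it waited, the bonds that broke in the meantime must have had exceptional loads.

To estimate the screening, let $H_t$ be the height of the cluster and write $\kappa=\kappa_L$. Comparison with the filled half cylinder gives $h_t\ge1/L$ on the row $H_t+1$. In particular $X_t\ge-\beta\log L$. We also have

$$h_t(u,z)\le L^{3/2}e^{-\kappa(H_t+1-z)},\qquad z\le H_t+1.\tag{15}$$

We prove this by a discrete form of Carleman's method [15]. Let $\phi(z)^2=\sum_uh_t(u,z)^2$. Every row $1\le z\le H_t$ contains a zero of $h_t$. The lowest Dirichlet eigenvalue of a cycle with one site removed then gives

$$\sum_u[h_t(u+1,z)-h_t(u,z)]^2\ge\left(2-2\cos\frac\pi L\right)\phi(z)^2 .$$

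Multiply the Laplace equation by $h_t$, sum over the row, and use the Cauchy–Schwarz inequality. The result is $\phi(z+1)+\phi(z-1)\ge2\cosh\kappa\;\phi(z)$. Since $\phi(0)=0$, induction gives $\phi(z+1)\ge e^\kappa\phi(z)$. Finally $\phi(H_t+1)\le L^{3/2}$ by Eq. (3), and Eq. (15) follows.

On the row $H_{t'}+1$ these bounds give

$$h_t\le L^{5/2}e^{-\kappa(H_t-H_{t'})}\,h_{t'}.$$

The same inequality holds below that row, because outside $A_{t'}$ the function $h_t$ is subharmonic and $h_{t'}$ is harmonic, while both vanish on $A_{t'}$. We insert it in Eq. (14) and bound the field of $i_{t'}$ by Eq. (15). If step $t'$ adds a site at height $z_{t'}$, we find

$$\xi_{i_{t'}}\ge\beta\kappa\,(H_t+1-z_{t'})-5\beta\log L .\tag{16}$$

A step $t$ that breaks a bond of age at least $\tau$ thus determines $\tau+1$ distinct sites, added at steps $t-\tau,\dots,t$. They are attached by distinct bonds that satisfy Eq. (16). Different steps $t$ determine different sets of sites.

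Fix the value $H$ of $H_t$, and number the sites $j=0,1,\dots$ row by row, downwards from the row $H+1$. Site $j$ lies at least $j/L-1$ rows below that row and has four bonds. With $q=e^{-\beta\kappa/L}$, the expected number of such sets is at most

$$\left(4L^{5\beta}e^{\beta\kappa}\right)^{\tau+1}\sum_{j_0<\dots<j_\tau}q^{j_0+\dots+j_\tau}\le\left(\frac{4L^{5\beta}e^{\beta\kappa}}{1-q}\right)^{\tau+1}e^{-\beta c_L\tau(\tau+1)}.$$

In the first $n$ steps $H_t$ takes at most $n$ values, so the same expression bounds $\mu_L(\tau)$. Since $1-q\ge cL^{-2}$, this is the first inequality in Eq. (8).

For the second inequality we construct a history in which a bond waits at the top while the space below it is filled. Put $b=\log2L$ and $H=\lceil\tau/(L-1)\rceil$.

Call a row *good* if all $L$ bonds entering it from below have $\xi\le b$. This has probability at least $1/2$. Consider the step at which the cluster first enters a good row, and move the origin to the new site. All bonds born earlier have load at most $b$ from then on. The thresholds of the bonds with both ends at $z\ge0$ are independent of the history so far, and we prescribe them.

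Let $\Gamma$ be the path that climbs from $(0,0)$ to $(0,H)$, moves to $(1,H)$ and descends to $(1,1)$. It then fills the columns $2,\dots,L-1$ in a zigzag, row by row, from $z=1$ to $z=H$. Let $g$ be the bond from $(0,H)$ to $(0,H+1)$.

Suppose that the growth follows $\Gamma$. During the climb the next bond has field at least $1/L$. Afterwards, write $\kappa'=\kappa_{L-1}$. Whenever the columns $2,\dots,L-1$ are empty above a row $z_0\in[0,H]$, the maximum principle gives

$$h_t(u,z)\ge\frac1L\,\sin\frac{\pi(u-1)}{L-1}\;\frac{\sinh\kappa'(z-z_0)}{\sinh\kappa'(H+1-z_0)},\qquad z_0\le z\le H+1,$$

in those columns. Let the next site of $\Gamma$ be at height $z$. During the descent we apply this bound to its right neighbour, with $z_0=z-1$. During the zigzag we apply it to its upper neighbour, with $z_0=z$. The potential at an empty site is at least a quarter of that at any neighbour. Hence the next bond has

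$$E\ge L^{-C_0}e^{-\kappa'(H-z)},\tag{17}$$

where $C_0$ is an absolute constant.

Put $b'=b+\beta\log L+1$. We require $b'-1<\xi_g<b'$. Since $1/L\le E_g\le1$, the load of $g$ then stays between $b$ and $b'$. On the climb we require $\xi>b'+\beta\log L$. On the rest of $\Gamma$ we require

$$\xi>b'+C_0\beta\log L+\beta\kappa'(H-z).$$

All other bonds within the rows $0,\dots,H+1$ are required to have $\xi<1$.

Under these conditions the next bond of $\Gamma$ always has load above $b'$, so the growth does follow $\Gamma$. Then $g$ breaks, at age $(L-1)H\ge\tau$. At most $2L(H+2)$ thresholds are prescribed, and the prescription has probability

$$p\ge\exp\left[-\beta\kappa'(L-1)\frac{H(H-1)}2-CLH\log L\right]\ge\exp\left[-\beta c_{L-1}\tau^2-C'\tau\log L\right].$$

The cluster enters its $r$th row within $Lr$ steps. The bond $g$ breaks a fixed number of steps after the entry, so different rows produce different steps. Thus $\mu_L(\tau)\ge p/(2L)$, which completes the proof of Result 2.

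Result 3 rests on the capacity increment, used for the DBM in [7,12]. In the plane write $h_t=\frac1{2\pi}\log|\mathbf r|-\gamma_t+o(1)$. Let $v$ be the site added at step $t$, and let $G$ be the Green function of the lattice Laplacian that vanishes on $A_t$. Then

$$h_{t+1}=h_t-\frac{h_t(v)}{G(v,v)}\,G(\cdot,v).$$

We use two standard facts [16]. The first is that $G(\mathbf r,v)\to h_t(v)$ as $|\mathbf r|\to\infty$. The second is that $\gamma_n=\frac1{2\pi}\log R_n+O(1)$, uniformly over connected clusters containing the origin.

The quantity $G(v,v)$ is the resistance between $v$ and the cluster, so it lies between $1/4$ and $1$. Hence $E[i_t]^2\le\gamma_{t+1}-\gamma_t\le4E[i_t]^2$, and for large $n$

$$c\log n\le\sum_{t<n}E[i_t]^2\le C\log n.\tag{18}$$

Since $E[i_t]\le M_t$, this gives the first part of Eq. (9).

The number of trees with $n$ bonds containing the origin is at most exponential in $n$. For each of them, $P(\sum\xi_i\ge y)\le2^ne^{-y/2}$. By the Borel–Cantelli lemma, almost surely $\sum_{t<n}\xi_{i_t}\le Cn$ for large $n$. Together with Eq. (18), this shows that all but $\delta n$ of the steps $t<n$ satisfy both

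$$\xi_{i_t}\le\frac{2C}{\delta}\qquad\text{and}\qquad E[i_t]^2\le\frac{2C\log n}{\delta n}.$$

Along these steps the winning load tends to $-\infty$ as $n\to\infty$. By Eq. (3) we also have $M_t\le e^{\xi_{i_t}/\beta}E[i_t]$, which gives the second part of Eq. (9). If $M_t=t^{-\theta+o(1)}$, the two parts force $\theta=1/2$. Taking $\theta=\alpha/D$ gives Eq. (10).

These results show why the QDBM appeared to grow smoothly. In the plane there is no critical load, in keeping with the absence of a threshold observed in [5]. Avalanches do not need one: they follow from the fact that, at fixed total current, the load of a waiting bond can only fall. Nor does Gaussian screening limit their size, since Results 1 and 2 hold together on the cylinder.

Several questions remain open. The exponents in Eqs. (4)–(6) are bounds, and we do not claim that they are sharp. We have not proved that $D$ exists, or that $1<D<2$. Eq. (10) reduces the value of $D$ to that of the strongest field singularity. For $a\eta=1$, the measurement $D=1.15\pm0.02$ of [5] would correspond to $\alpha=0.575\pm0.01$.

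---

[1] T. A. Witten and L. M. Sander, Phys. Rev. Lett. **47**, 1400 (1981).

[2] L. Niemeyer, L. Pietronero and H. J. Wiesmann, Phys. Rev. Lett. **52**, 1033 (1984).

[3] D. Wilkinson and J. F. Willemsen, J. Phys. A **16**, 3365 (1983).

[4] F. Family, Y. C. Zhang and T. Vicsek, J. Phys. A **19**, L733 (1986); L. de Arcangelis, A. Hansen, H. J. Herrmann and S. Roux, Phys. Rev. B **40**, 877 (1989).

[5] R. Cafiero, A. Gabrielli, M. Marsili, L. Pietronero and L. Torosantucci, Phys. Rev. Lett. **79**, 1503 (1997); arXiv:cond-mat/9702174.

[6] G. Caldarelli, R. Cafiero and A. Gabrielli, *Dynamics of fractures in quenched disordered media*, arXiv:cond-mat/9801065.

[7] I. Losev and S. Smirnov, *How long are the arms in DBM?*, arXiv:2307.14931.

[8] M. Damron and A. Sapozhnikov, *Outlets of 2D invasion percolation and multiple-armed incipient infinite clusters*, arXiv:0903.4496.

[9] S. Roux and E. Guyon, J. Phys. A **22**, 3693 (1989); M. Paczuski, S. Maslov and P. Bak, Phys. Rev. E **53**, 414 (1996).

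[10] L. Pietronero, R. Cafiero and A. Gabrielli, *Fractal growth with quenched disorder*, arXiv:cond-mat/9906443.

[11] H. Kesten, Stochastic Process. Appl. **25**, 165 (1987).

[12] T. C. Halsey, Phys. Rev. Lett. **59**, 2067 (1987).

[13] L. A. Turkevich and H. Scher, Phys. Rev. Lett. **55**, 1026 (1985).

[14] S. Nowak and J. Krug, Europhys. Lett. **101**, 66004 (2013).

[15] T. Carleman, C. R. Acad. Sci. Paris **196**, 995 (1933).

[16] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Proposition 6.4.7 and Lemma 6.6.7; see also the appendix of [7].
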